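\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Bplus}{\mathbf{B}_+}
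\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[The numerical form of Fujita's very ampleness conjecture]{The icosahedron and the numerical form\\of Fujita's very ampleness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the local numerical form of Fujita's very ampleness conjecture is false in every dimension $n \ge 3$.
  We construct a big line bundle $L$ on a smooth complex projective $n$-fold $X$, and a point $x$ outside its augmented base locus, such that $L$ has restricted volume at least one on every subvariety through $x$, but $K_X+(n+2)L$ does not separate tangent vectors at $x$.
  We give similar examples for nef and big $\QQ$-divisors, and for nef and big line bundles in infinitely many dimensions.
  Fujita's conjecture therefore cannot be deduced from a local criterion of the kind that Angehrn and Siu proved for base points.
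  The examples come from Klein's icosahedral invariants and the $4$-division polynomial of an elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}
Let $L$ be an ample divisor on a smooth complex projective variety $X$ of dimension $n$.
Fujita conjectured that $K_X+(n+1)L$ is free and that $K_X+(n+2)L$ is very ample \cite{Fuj87}.
After a long series of partial results, including \cite{EL93,AS95,Hel97,Kaw97,Han26}, a proof of the first statement appeared recently in \cite{OAI26}.
The second statement holds for surfaces by Reider's theorem \cite{Rei88} and is open for $n \ge 3$.
The difficulty lies in tangent vectors: there are bounds depending only on $n$ for the separation of distinct points \cite{Fuj94,AS95}, but the known bounds for very ampleness concern $2K_X+mL$ instead of $K_X+mL$ \cite{Dem93,Siu96}.

The usual approach to adjoint divisors $K_X+M$ produces criteria with three features:
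\begin{enumerate}[label=(\Roman*),ref=\Roman*]
  \item\label{feature:local} They concern one point $x \in X$ at a time;
  \item\label{feature:numerical} Their hypothesis is a lower bound for the degrees of the subvarieties through $x$; and
  \item\label{feature:flexible} They allow $M$ to be the round-up of a nef and big $\QQ$-divisor, or a big divisor, in which case degrees are replaced by restricted volumes.
\end{enumerate}
For example, Ein, Lazarsfeld, Musta\c{t}\u{a}, Nakamaye, and Popa state the Angehrn--Siu theorem as follows \cite[Thm.\ 2.20]{ELMNP09}.
If $x$ is not in the augmented base locus $\Bplus(M)$ and if $\vol_{X|V}(M) > \binom{n+1}{2}^{\dim V}$ for every positive-dimensional subvariety $V$ through $x$, then $K_X+M$ is free at $x$.
The strong form of the freeness conjecture predicts that $n$ is the right constant in criteria of this kind; see \cite{Kaw97} and \cite[\S4]{Ein97}.

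For tangent vectors, the corresponding constant would be $n+1$.
It is the correct one for line bundles on curves and surfaces \cite{Rei88}, and Ma\c{s}ek proved criteria for $\QQ$-divisors on surfaces \cite{Mas97}.
In higher dimensions, one likewise expects a failure of very ampleness to be explained by a subvariety of low degree \cite[\S4]{Ein97}.
To deduce Fujita's conjecture one can afford the constant $n+2$, and we refer to the resulting statement as the \textsl{numerical form} of the very ampleness conjecture:
\begin{enumerate}[label=$(\star)$,ref=\star]
  \item\label{cond:numerical}
    If $M$ is a big divisor on $X$ such that $x \notin \Bplus(M)$ and $\vol_{X|V}(M) \ge (n+2)^{\dim V}$ for every positive-dimensional subvariety $V$ through $x$, then $K_X+M$ separates tangent vectors at $x$.
\end{enumerate}

\medskip
Our main result says that $(\ref{cond:numerical})$ is false in all dimensions in which Fujita's conjecture is open.
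\begin{alphthm}\label{thm:big}
  For every $n \ge 3$, there exist a smooth complex projective variety $X$ of dimension $n$, a point $x \in X$, and a big Cartier divisor $L$ on $X$ with $x \notin \Bplus(L)$, such that
  \[
    \vol_{X|V}(L) \ge 1
  \]
  for every positive-dimensional subvariety $V$ through $x$, but $K_X+(n+2)L$ does not separate tangent vectors at $x$.
\end{alphthm}
One of Murayama's motivations for studying asymptotic invariants of line bundles in \cite{Mur21} was their relation to the separation of jets, and he later showed that $K_X+M$ separates tangent vectors at $x$ when the moving Seshadri constant of $M$ at $x$ exceeds $n+1$ \cite{Mur24}.
Theorem \ref{thm:big} shows that lower bounds on restricted volumes cannot take the place of this hypothesis, even with the constant $n+2$.

\medskip
The same phenomenon occurs for nef divisors and ordinary intersection numbers.
\begin{alphthm}\label{thm:nef}
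  For every $n \ge 3$, there exist a smooth complex projective variety $X$ of dimension $n$, a point $x \in X$, and a nef and big $\QQ$-divisor $M$ with simple normal crossing support not containing $x$, such that
  \[
    (M^{\dim V} \cdot V) \ge (n+2)^{\dim V}
  \]
  for every positive-dimensional subvariety $V$ through $x$, but $K_X+\lceil M \rceil$ does not separate tangent vectors at $x$.
  If $25$ divides $n+2$, then $M$ is integral.
\end{alphthm}
Thus, on a threefold, the inequalities $(M^3) \ge 125$, $(M^2 \cdot S) \ge 25$, and $(M \cdot C) \ge 5$ for all surfaces $S$ and curves $C$ through $x$ do not suffice.
One can also make $M$ an ample $\QQ$-divisor at an arbitrarily small cost in the constant (Remark \ref{rem:ample}).

\medskip
Both results come from the following example by resolution of singularities.
\begin{alphthm}\label{thm:normal}
  For every $n \ge 3$, there exist a normal complex projective variety $Y$ of dimension $n$, a smooth point $x \in Y$, and an effective Weil divisor $H$ not containing $x$, such that
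  \begin{enumerate}[label=$(\roman*)$,ref=\roman*]
    \item\label{thm:normalcartier} $25H$ is an ample Cartier divisor;
    \item\label{thm:normaldegrees} $(H^{\dim V} \cdot V) \ge 1$ for every positive-dimensional subvariety $V$ through $x$; and
    \item\label{thm:normaltangent} $K_Y+(n+2)H$ does not separate tangent vectors at $x$.
  \end{enumerate}
\end{alphthm}
We emphasize that these theorems do not disprove Fujita's conjecture, since we do not obtain an ample Cartier divisor on a smooth variety.
Nor do they rule out a numerical criterion with a larger constant.
What they show is that no criterion with the features (\ref{feature:local})--(\ref{feature:flexible}) can give Fujita's bound for tangent vectors.

The construction has two parts.
We first substitute Klein's icosahedral forms into the $4$-division polynomial.
This gives a surface in $\Aff^3$ that is singular along twelve curves through the origin, and a compactification on which the adjoint linear system misses a tangent vector.
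At this stage the twelve curves have degree $1/12$.
We then replace the compactification by another variety with the same germ at the origin, in which they become the branches of one curve of degree one.
The use of curves of low degree and high multiplicity goes back to Miranda \cite[Ex.\ 5.2.1]{Laz04a}, and the second part is a variant of Krasner's approximation argument.

\subsection*{Outline}
We recall the definitions and classical results that we need in \S\ref{sect:defs}.
The first part of the construction is in \S\ref{sect:model}, where the main point is the computation of a pole order in Proposition \ref{prop:pole}.
The second part is in \S\ref{sect:twist}.
We prove Theorem \ref{thm:normal} in \S\ref{sect:proofnormal}, and deduce Theorems \ref{thm:big} and \ref{thm:nef} in \S\ref{sect:proofsmooth}.

\subsection*{Notation}
We work over $\CC$, and varieties and subvarieties are irreducible.
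If $D$ is a Weil divisor on a normal variety $Y$, we identify $H^0(Y,K_Y+D)$ with the space of rational forms $\sigma$ of top degree such that $\operatorname{div}(\sigma)+D \ge 0$.
Weil divisors are pulled back along finite surjective morphisms of normal varieties by restricting to the smooth locus of the target.
The letter $c$ denotes a nonzero constant, which may change from line to line.

\section{Definitions and preliminaries}\label{sect:defs}
\subsection{Tangent vectors and restricted volumes}
\begin{definition}
  Let $D$ be a Weil divisor on a normal projective variety $Y$, and let $x \in Y$ be a smooth point.
  We say that $D$ \textsl{separates tangent vectors at $x$} if the restriction map $H^0(Y,\cO_Y(D)) \to H^0(\xi,\cO_\xi(D))$ is surjective for every subscheme $\xi$ of length two supported at $x$.
\end{definition}
\begin{definition}[see {\cite[\S\S1--2]{ELMNP09}}]
  Let $L$ be a Cartier divisor on a smooth projective variety $X$.
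  The \textsl{augmented base locus} $\Bplus(L)$ is the intersection of the supports of all effective $\QQ$-divisors $E$ such that $L-E$ is ample.
  The \textsl{restricted volume} of $L$ along a subvariety $V$ of dimension $d > 0$ is
  \[
    \vol_{X|V}(L) \coloneqq \limsup_{m \to \infty}
    \frac{\dim \im\bigl(H^0(X,\cO_X(mL)) \to H^0(V,\cO_V(mL))\bigr)}{m^d/d!}.
  \]
\end{definition}
For ample $L$, the restricted volume is $(L^d \cdot V)$ by Serre vanishing.

\subsection{Traces and Hensel's lemma}
\begin{lemma}\label{lem:trace}
  Let $\pi\colon Y \to Z$ be a finite surjective morphism of normal varieties, let $D$ be a Weil divisor on $Z$, and let $\Omega$ be a rational form of top degree on $Z$.
  If $h \in \CC(Y)$ satisfies $h\,\pi^*\Omega \in H^0(Y,K_Y+\pi^*D)$, then $\Tr_{\CC(Y)/\CC(Z)}(h)\,\Omega \in H^0(Z,K_Z+D)$.
\end{lemma}
\begin{proof}
  We may remove a subset of codimension two from $Z$, and hence assume that $Y$ and $Z$ are smooth.
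  The assignment $h\,\pi^*\Omega \mapsto \Tr(h)\,\Omega$ is then the trace map $\pi_*\omega_Y \to \omega_Z$ tensored with $\cO_Z(D)$.
\end{proof}
\begin{theorem}[{\cite[Thm.\ 7.3]{Eis95}}]\label{thm:hensel}
  Let $(R,\fm)$ be a complete local ring, let $P \in R[t]$, and let $\theta \in R$.
  If $P(\theta) \in P'(\theta)^2\fm$, then $P$ has a root that is congruent to $\theta$ modulo $P'(\theta)\fm$.
\end{theorem}

\subsection{Icosahedral invariants}
Let $G \subseteq \SL_2(\CC)$ be the binary icosahedral group.
It is a perfect group of order $120$ that acts freely on $\Aff^2 \smallsetminus \{0\}$.
We write $y = (y_1,y_2)$ for the coordinates on $\Aff^2$.
\begin{theorem}[{\cite[Part I, Ch.\ II]{Kle84}}]\label{thm:klein}
  The ring $\CC[y]^G$ is generated by forms $f$, $a$, and $b$ of degrees $12$, $20$, and $30$, subject to one relation.
  After rescaling the generators, this relation is
  \[
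    f^5 = 4a^3+27b^2.
  \]
  The form $f$ has twelve distinct zeros in $\PP^1$, which form one $G$-orbit.
\end{theorem}
In particular, $\CC[y]^G = \bigoplus_{i=0}^4 f^i\,\CC[a,b]$.
We will use the following consequences.
The forms $a$ and $b$ vanish simultaneously only at $y = 0$.
Every invariant form of degree divisible by $10$ lies in $\CC[a,b]$, and there is no nonzero invariant form of degree $10$.
Finally, the Jacobian of $a$ and $b$ is a nonzero invariant form of degree $48$, hence
\begin{equation}\label{eq:jacobian}
  da \wedge db = c\,f^4\,dy_1 \wedge dy_2.
\end{equation}

\section{The icosahedral model}\label{sect:model}
\subsection{The division polynomial}
We adjoin a variable $z$ of degree $10$, on which $G$ acts trivially, and set
\[
  \psi \coloneqq z^6+5az^4+20bz^3-5a^2z^2-4abz-a^3-8b^2
  \qquad\text{and}\qquad
  \varphi \coloneqq \frac{1}{2}\,\frac{\partial\psi}{\partial z}.
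\]
These are weighted homogeneous elements of $\CC[y,z]$ of degrees $60$ and $50$.
The polynomial $\psi$ is the sextic factor of the $4$-division polynomial of the elliptic curve with coefficients $a$ and $b$ \cite[Exer.\ 3.7]{Sil09}, although we will not use this.

To compute with $\psi$, we use the Taylor coefficients of the cubic $z^3+az+b$, namely
\[
  r \coloneqq 3z, \qquad p \coloneqq 3z^2+a, \qquad q \coloneqq z^3+az+b,
\]
and we set $e \coloneqq 4rq-p^2$.
Note that $\CC[z,a,b] = \CC[r,p,q]$.
Expanding gives the first identity below, and differentiating it gives the second:
\begin{equation}\label{eq:psiphi}
  \psi = pe-8q^2, \qquad \varphi = re-2pq.
\end{equation}
The discriminant of the cubic can be computed from its Taylor coefficients, so that $4a^3+27b^2 = r^2e+4p^3-18rpq+27q^2$.
Together with \eqref{eq:psiphi}, this yields
\begin{equation}\label{eq:syzygies}
  r\psi = p\varphi-2qe, \qquad f^5 = r\varphi-4\psi-5q^2.
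\end{equation}
\begin{lemma}\label{lem:psi}
  With notation as above, we have the following:
  \begin{enumerate}[label=$(\roman*)$,ref=\roman*]
    \item\label{lem:psizeros} For complex values of $r$, $p$, and $q$, we have $\psi = \varphi = 0$ if and only if $p = q = 0$.
      In this case, $a = -3z^2$, $b = 2z^3$, and $f = 0$.
    \item\label{lem:psifinite} The morphism $(\psi,\varphi,z)\colon \Aff^3 \to \Aff^3$ is finite of degree $3000$, and the origin is the only point over the origin.
    \item\label{lem:psiirred} The polynomial $\psi$ is irreducible in $\CC[y,z]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $(\ref{lem:psizeros})$, suppose that $\psi = \varphi = 0$.
  Then $qe = 0$ by \eqref{eq:syzygies}, and $e = 0$ implies $q = 0$ by \eqref{eq:psiphi}.
  Thus $q = 0$, and then $p^3 = -\psi = 0$.
  The other assertions are immediate.

  For $(\ref{lem:psifinite})$, if $\psi = \varphi = z = 0$, then $a = b = 0$ by $(\ref{lem:psizeros})$, hence $y = 0$.
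  Since the three functions are weighted homogeneous, the morphism is finite of degree $(60 \cdot 50 \cdot 10)/(1 \cdot 1 \cdot 10)$.

  We now prove $(\ref{lem:psiirred})$.
  The discriminant of $\psi$ with respect to $z$ is an invariant form of degree $300$ that vanishes only where $f$ does, by $(\ref{lem:psizeros})$.
  It therefore equals $cf^{25}$.
  Since this is nonzero and is not a square, $\psi$ is squarefree and is not a product of factors of degree one in $z$.

  The irreducible factors of $\psi$, normalized to be monic in $z$, are weighted homogeneous and are permuted by $G$.
  The product of the factors in one orbit has coefficients that are invariant forms of degrees divisible by $10$, hence it lies in $\CC[z,a,b]$.
  But $\psi = -8q^2+4rpq-p^3$ is irreducible in this ring, because its discriminant $16p^2(r^2-2p)$ with respect to $q$ is not a square.
  Thus $G$ is transitive on the factors, and their number divides $6$.
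  We have just excluded $6$, and a perfect group cannot act transitively on two or three elements.
\end{proof}

\subsection{A compactification}
From now on, we fix an integer $n \ge 3$.
\begin{construction}\label{constr:model}
  Let $\Aff^n$ have coordinates $y_1,y_2,z,w_1,\ldots,w_{n-3}$, where $G$ acts only on $y$.
  Set $Z^\circ \coloneqq \Aff^n/G$, and let $o \in Z^\circ$ be the image of the origin.
  Consider the weighted projective space
  \[
    \PP \coloneqq \PP(\underbrace{1,\ldots,1}_{n-1},25,120)
    \qquad\text{with coordinates}\qquad
    (u,\psi,w_1,\ldots,w_{n-3},\varphi,z).
  \]
  The weights here are unrelated to the degrees used above.
  By Lemma \ref{lem:psi}$(\ref{lem:psifinite})$, the functions $\psi,w_1,\ldots,w_{n-3},\varphi,z$ define a finite morphism of degree $3000/120 = 25$ from $Z^\circ$ to the affine chart $\{u = 1\}$ of $\PP$, and $o$ is the only point over the origin of this chart.

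  Let $Z$ be the normalization of $\PP$ in the function field of $Z^\circ$, and let $H_Z$ be the pullback of the divisor $\{u = 0\}$.
  Then, $H_Z$ is an ample $\QQ$-Cartier Weil divisor whose complement is $Z^\circ$.
\end{construction}
The form
\[
  \Omega \coloneqq dy_1 \wedge dy_2 \wedge dz \wedge dw_1 \wedge \cdots \wedge dw_{n-3}
\]
is $G$-invariant.
Since $\Aff^n \to Z^\circ$ is \'etale in codimension one, $\Omega$ generates the canonical sheaf of $Z^\circ$.
Every section of $K_Z+(n+2)H_Z$ therefore has the form $h\,\Omega$ for a polynomial $h \in \CC[y,z,w]^G$.
\begin{proposition}\label{prop:pole}
  If $h\,\Omega \in H^0(Z,K_Z+(n+2)H_Z)$, then $\dfrac{\partial h}{\partial z}(0) = 0$.
\end{proposition}
\begin{proof}
  We proceed in three steps.
  \begin{step}
    It suffices to show that $z\,\Omega$ is not a section of $K_Z+(n+2)H_Z$.
  \end{step}
  Let $\CC^*$ act on $\Aff^n$ with weights $(1,1,10,11,\ldots,11)$.
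  This action commutes with $G$ and scales the functions $\psi$, $w_i$, $\varphi$, and $z$.
  It therefore extends to $\PP$ and to $Z$, and it preserves $H_Z$.
  Since it also scales $\Omega$, the polynomials $h$ in the statement form a graded subspace of $\CC[y,z,w]^G$.
  The only invariants of degree $10$ are the multiples of $z$.
  Thus, if $z$ occurs in some $h$, then $z$ itself lies in this subspace.

  \begin{step}\label{step:valuation}
    There is a prime divisor $\Gamma$ with coefficient one in $H_Z$ whose valuation $\nu$ satisfies
    \[
      \nu(r) = -120, \quad \nu(p) = -96, \quad \nu(\varphi) = -25, \quad \nu(w_i) = -1, \quad \nu(f) = -29,
    \]
    and along which the form
    \[
      \eta \coloneqq \frac{dr}{r} \wedge \frac{dp}{p} \wedge \frac{d\varphi}{\varphi} \wedge \frac{dw_1}{w_1} \wedge \cdots \wedge \frac{dw_{n-3}}{w_{n-3}}
    \]
    has a simple pole.
  \end{step}
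  By \eqref{eq:psiphi}, we have
  \begin{equation}\label{eq:q}
    \varphi = (4r^2-2p)\,q-rp^2.
  \end{equation}
  The field $K \coloneqq \CC(z,a,b,w)$ is therefore the field of rational functions in $r,p,\varphi,w_1,\ldots,w_{n-3}$.
  Let $\nu$ be the monomial valuation on $K$ that takes the stated values on these variables.
  The values are coprime, so $\nu$ is the order along a toric divisor, and $\eta$ has a simple pole along it.

  We compute successively from \eqref{eq:q} and \eqref{eq:psiphi} that
  \[
    \nu(q) = \nu(rp^2)-\nu(r^2) = -72
    \qquad\text{and}\qquad
    \nu(e) = \nu(pq)-\nu(r) = -48.
  \]
  Thus $\nu(p\varphi) = -121 < -120 = \nu(qe)$.
  By \eqref{eq:syzygies}, the initial form of $\psi$ is $p\varphi/r$, and in particular $\nu(\psi) = -1$.
  The initial forms of $\psi,w_1,\ldots,w_{n-3},\varphi,z$ are algebraically independent.
  Hence the restriction of $\nu$ to $\CC(\PP)$ is the monomial valuation with values $(-1,\ldots,-1,-25,-120)$ on these functions, which is the order along $\{u = 0\}$.

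  Next, we have $\nu(r\varphi) = -145 < -144 = \nu(q^2)$, so that $\nu(f^5) = -145$ by \eqref{eq:syzygies}.
  Since this value is divisible by $5$, the extension $\CC(Z) = K(f)$ is unramified over $\nu$.
  Choose an extension of $\nu$ to $\CC(Z)$.
  It has value group $\ZZ$ and satisfies $\nu(f) = -29$, and $\eta$ still has a simple pole along it.
  Since $Z$ is the normalization of $\PP$ in $\CC(Z)$, this extension is the order along a component $\Gamma$ of $H_Z$.
  The coefficient of $\Gamma$ in $H_Z$ is $-\nu(\psi) = 1$.

  \begin{step}
    The form $z\,\Omega$ has a pole of order $n+3$ along $\Gamma$.
  \end{step}
  The change of variables from $(z,a,b)$ to $(r,p,q)$ has constant Jacobian.
  By \eqref{eq:jacobian} and \eqref{eq:q}, we obtain
  \[
    z\,\Omega = c\,\frac{r^2p\,\varphi\,w_1 \cdots w_{n-3}}{f^4\,(4r^2-2p)}\,\eta.
  \]
  By Step \ref{step:valuation}, the numerator has order $-361-(n-3)$, the denominator has order $-116-240 = -356$, and $\eta$ has order $-1$.
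  Thus $z\,\Omega$ has order $-(n+3)$ along $\Gamma$, whereas a section of $K_Z+(n+2)H_Z$ has order at least $-(n+2)$.
\end{proof}

\section{The twisting construction}\label{sect:twist}
By Lemma \ref{lem:psi}$(\ref{lem:psizeros})$, the locus in $Z^\circ$ where $\psi$, $\varphi$, and all the $w_i$ vanish is the curve
\[
  W_0 \coloneqq \{a = -3z^2,\ b = 2z^3,\ f = 0,\ w = 0\},
\]
which is an affine line with coordinate $z$.
Its preimage in $\Aff^n$ consists of twelve smooth curves, one for each zero of $f$.
In this section, we construct a cover of $Z$ that agrees with $\Aff^n \to Z^\circ$ after completing at $o$, but in which the preimage of $W_0$ is irreducible.
\begin{construction}\label{constr:twist}
  Fix $y_0 \ne 0$ with $f(y_0) = 0$, and choose a linear form $\theta$ in $y$ that takes distinct values on the $120$ points of the orbit of $y_0$.
  Set
  \[
    P_0(t) \coloneqq \prod_{g \in G} (t-g\theta)
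    \qquad\text{and}\qquad
    \delta \coloneqq \prod_{g \in G} P_0'(g\theta).
  \]
  The coefficients of $P_0$ are invariant forms of degrees at most $120$.
  The invariant form $\delta$ has degree $120 \cdot 119 = 14280$, hence it is a polynomial $\delta(a,b)$ in $a$ and $b$.
  We have $(a(y_0),b(y_0)) = (-3s^2,2s^3)$ for some $s \ne 0$, and $\delta(y_0) \ne 0$ by the choice of $\theta$.
  Thus,
  \begin{equation}\label{eq:delta}
    \delta(-3,2) \ne 0.
  \end{equation}
  We now set
  \[
    P(t) \coloneqq P_0(t)+z\,\delta^2\,(z\,t^{120}-1) \in \CC[y,z,w]^G[t].
  \]
  This polynomial is irreducible over $\CC(Z)$ by Proposition \ref{prop:twist}$(\ref{prop:twistlocal})$ below.
  We let $\pi\colon Y \to Z$ be the normalization of $Z$ in the field $\CC(Z)[t]/(P)$, and we set $H \coloneqq \pi^*H_Z$.
\end{construction}
\begin{proposition}\label{prop:twist}
  Fix notation as in Construction \ref{constr:twist}.
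  \begin{enumerate}[label=$(\roman*)$,ref=\roman*]
    \item\label{prop:twistlocal} The polynomial $P$ is irreducible over $\CC(Z)$.
      There is exactly one point $x \in Y$ over $o$, and $\widehat{\cO}_{Y,x} \simeq \CC[[y,z,w]]$ as algebras over $\widehat{\cO}_{Z,o} = \CC[[y,z,w]]^G$.
    \item\label{prop:twistcurve} There is exactly one curve $W \subseteq Y$ over the closure of $W_0$, and it has degree $120$ over $W_0$.
    \item\label{prop:twistcartier} The divisor $25H$ is Cartier and ample.
  \end{enumerate}
\end{proposition}
\begin{proof}
  For $(\ref{prop:twistlocal})$, write $R = \CC[[y,z,w]]$ and let $\fm$ be its maximal ideal.
  Since $P_0'(\theta)$ divides $\delta$, the element $P'(\theta)$ is a unit multiple of $P_0'(\theta)$, and
  \[
    P(\theta) = z\,\delta^2\,(z\,\theta^{120}-1) \in P'(\theta)^2\fm.
  \]
  By Theorem \ref{thm:hensel}, $P$ has a root $\theta' \in R$ with $\theta' \equiv \theta$ modulo $\fm^2$.
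  The $120$ conjugates of $\theta'$ under $G$ are distinct, since their linear parts are.
  Thus $P$ is irreducible over $\Frac R^G$, hence over $\CC(Z)$, and
  \begin{equation}\label{eq:basechange}
    \CC(Y) \otimes_{\CC(Z)} \Frac R^G \simeq \Frac R.
  \end{equation}
  The ring $(\pi_*\cO_Y)_o \otimes_{\cO_{Z,o}} R^G$ is the product of the completed local rings of $Y$ at the points over $o$.
  It is therefore normal and finite over $R^G$, and its total ring of fractions is \eqref{eq:basechange}.
  We conclude that it is the integral closure of $R^G$ in $\Frac R$, which is $R$.

  For $(\ref{prop:twistcurve})$, we restrict the coefficients of $P$ to $W_0$.
  The coefficients of $P_0$ become polynomials in $z$ of degrees at most $12$, and $\delta$ becomes $cz^{1428}$ by \eqref{eq:delta}.
  The restriction of $P/(z^2\delta^2)$ therefore has the form
  \begin{equation}\label{eq:eisenstein}
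    t^{120}-z^{-1}+z^{-2}Q(t),
  \end{equation}
  where $Q$ has degree at most $120$ and has coefficients in $\CC[z^{-1}]$.
  By Eisenstein's criterion at $z = \infty$, this polynomial is irreducible of degree $120$ over $\CC(W_0) = \CC(z)$.
  If $B$ denotes the local ring of $Z$ at the generic point of $W_0$, it follows that $B[t]/(P)$ is a local ring that is finite and \'etale over $B$.
  This ring is normal, so it is the integral closure of $B$ in $\CC(Y)$, and $(\ref{prop:twistcurve})$ follows.

  It remains to prove $(\ref{prop:twistcartier})$.
  Ampleness holds because $Y \to \PP$ is finite.
  Let $\infty \in \PP$ be the point where all coordinates other than $z$ vanish.
  Since $\cO_\PP(25)$ is invertible away from $\infty$, it suffices to show that $H$ is Cartier at the points over $\infty$.
  Let $B$ now be the local ring of $Z$ at a point over $\infty$.
  The functions $1/z$, $\psi/z^6$, and $\varphi/z^5$ lie in the maximal ideal of $B$, since in homogeneous coordinates they are $u^{120}/z$, $u^{719}\psi/z^6$, and $u^{575}\varphi/z^5$.

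  Suppose that $h \in \CC[y,z]^G$ is weighted homogeneous of degree $10j$.
  By Lemma \ref{lem:psi}$(\ref{lem:psifinite})$, $h$ satisfies a weighted homogeneous equation of integral dependence over $\CC[\psi,\varphi,z]$.
  Thus $h/z^j$ is integral over $\CC[\psi/z^6,\varphi/z^5]$, and hence lies in the normal ring $B$.
  We apply this observation twice.
  First, $a/z^2$ and $b/z^3$ lie in $B$, and their residues are $-3$ and $2$ by Lemma \ref{lem:psi}$(\ref{lem:psizeros})$.
  Hence $\delta/z^{1428}$ is a unit in $B$ by \eqref{eq:delta}.
  Second, if $h$ is a coefficient of $P_0$, then $h^{10}/z^{120} \in B$, and hence $h/z^{12} \in B$.

  It follows that $P/(z^2\delta^2)$ has the form \eqref{eq:eisenstein}, where $Q$ now has coefficients in $B$.
  The function $t$ on $Y$ is therefore integral over $B$, and $z\,t^{120} = 1-z^{-1}Q(t)$ is a unit at every point of $Y$ over the closed point of $B$.
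  Since $1/z$ is a local equation for $120H$ at these points, $t$ is a local equation for $H$.
\end{proof}

\section{Adjoint linear systems on the twisted model}\label{sect:proofs}
\subsection{Proof of Theorem \ref{thm:normal}}\label{sect:proofnormal}
We take $Y$, $H$, and $x$ from \S\ref{sect:twist}.
By Proposition \ref{prop:twist}, the point $x$ is smooth and has formal coordinates $y,z,w$, and Theorem \ref{thm:normal}$(\ref{thm:normalcartier})$ holds.
The morphism $Y \to \PP$ is finite of degree $25 \cdot 120$, and $x$ is the only point over the origin of the affine chart.
In particular,
\begin{equation}\label{eq:volume}
  (H^n) = 25 \cdot 120 \cdot \bigl(\cO_\PP(1)^n\bigr) = 1.
\end{equation}
\begin{proof}[Proof of Theorem \ref{thm:normal}$(\ref{thm:normaldegrees})$]
  Let $D_0,D_1,\ldots,D_{n-3}$ be the pullbacks to $Y$ of the coordinate hyperplanes $\{\psi = 0\},\{w_1 = 0\},\ldots,\{w_{n-3} = 0\}$.
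  These effective divisors are linearly equivalent to $H$, contain $x$, and are Cartier near $x$.
  Let $S$ be their intersection.

  We claim that $S$ is an irreducible surface with $(H^2 \cdot S) = 1$.
  Every component of $S$ has dimension at least two, and maps finitely to the plane $\{\psi = w = 0\}$ in $\PP$.
  It therefore maps onto this plane, and hence contains $x$.
  The completed local ring at $x$ of the scheme-theoretic intersection of the $D_i$ is $\CC[[y,z]]/(\psi)$.
  This ring is a domain, because $\psi$ is weighted homogeneous and irreducible (Lemma \ref{lem:psi}$(\ref{lem:psiirred})$).
  Thus $S$ is irreducible and the $D_i$ meet along it with multiplicity one.
  The claim now follows from \eqref{eq:volume}.

  Let $V$ be a subvariety of dimension $d \ge 0$ through $x$.
  We show that $(H^d \cdot V) \ge 1$ by induction on $d$, the case $d = 0$ being trivial.
  If $V \not\subseteq D_i$ for some $i$, then $D_i \cdot V$ is an effective $\QQ$-cycle in which some subvariety $V'$ through $x$ has a positive integer coefficient.
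  Since $H$ is ample, we obtain $(H^d \cdot V) \ge (H^{d-1} \cdot V') \ge 1$.
  By the claim, it remains to consider curves $V \subseteq S$.

  Suppose first that $\varphi$ does not vanish identically on $V$, and parametrize a branch of $V$ at $x$.
  Along this branch, $y_1$ and $y_2$ have order at least one.
  The polynomial $\psi$ vanishes on $V$, is monic in $z$, and is weighted homogeneous, so $z$ has order at least $10$.
  Thus $\varphi$ has order at least $50$.
  Since $\varphi$ is a section of $25H$, we obtain $(H \cdot V) \ge 2$.

  If $\varphi$ vanishes on $V$, then $V = W$ by Proposition \ref{prop:twist}$(\ref{prop:twistcurve})$.
  The curve $W_0$ maps birationally to the line $\{\psi = \varphi = w = 0\}$ in $\PP$, which has degree $1/120$.
  Since $W$ has degree $120$ over $W_0$, we have $(H \cdot W) = 1$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:normal}$(\ref{thm:normaltangent})$]
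  By Proposition \ref{prop:twist}$(\ref{prop:twistlocal})$, the form $\pi^*\Omega$ generates $\omega_Y$ at $x$.
  Let $h\,\pi^*\Omega$ be a section of $K_Y+(n+2)H$.
  Then $h$ is regular at $x$, and we regard it as an element of $\CC[[y,z,w]]$.
  By \eqref{eq:basechange}, we have $\Tr(h) = \sum_{g \in G} gh$.
  The group $G$ acts linearly on $y$ and fixes $z$, hence
  \[
    \frac{\partial \Tr(h)}{\partial z}(0) = 120\,\frac{\partial h}{\partial z}(0).
  \]
  By Lemma \ref{lem:trace}, the form $\Tr(h)\,\Omega$ is a section of $K_Z+(n+2)H_Z$.
  The left-hand side therefore vanishes by Proposition \ref{prop:pole}.
  Thus, if $\xi$ is the subscheme defined by $(y_1,y_2,z^2,w_1,\ldots,w_{n-3})$, then no section of $K_Y+(n+2)H$ restricts to $z\,\pi^*\Omega$ on $\xi$.
\end{proof}
\begin{remark}
  The curve $W$ has degree one and multiplicity twelve at $x$, so the Seshadri constant of $H$ at $x$ is at most $1/12$.
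  The example is therefore consistent with the criteria in terms of Seshadri constants mentioned in \S\ref{sect:intro}.
\end{remark}

\subsection{Proofs of Theorems \ref{thm:big} and \ref{thm:nef}}\label{sect:proofsmooth}
Let $\mu\colon X \to Y$ be a log resolution of $(Y,H)$ that is a composition of blowups with centers not containing $x$.
We also write $x$ for the point of $X$ over $x$.
There is an effective $\mu$-exceptional $\QQ$-divisor $E$ such that $\mu^*H-E$ is ample.

Suppose that $D$ is a divisor on $X$ with $\mu_*D = (n+2)H$.
Every section of $K_X+D$ is then a section of $K_Y+(n+2)H$, and the two sheaves agree near $x$.
By Theorem \ref{thm:normal}$(\ref{thm:normaltangent})$, the divisor $K_X+D$ does not separate tangent vectors at $x$.
It therefore remains only to check the positivity statements.
\begin{proof}[Proof of Theorem \ref{thm:big}]
  Set $L \coloneqq \lceil \mu^*H \rceil$.
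  Since $H$ is integral, we have $\mu_*L = H$ and $L = \mu^*H+F$ for an effective $\mu$-exceptional $\QQ$-divisor $F$.
  The decomposition $L = (\mu^*H-E)+(E+F)$ shows that $L$ is big and that $x \notin \Bplus(L)$.

  Let $V \subseteq X$ be a subvariety of dimension $d > 0$ through $x$.
  Then $V$ is birational to $\mu(V)$ and is not contained in the support of $F$.
  For large and divisible $m$, every section of $mH$ on $\mu(V)$ extends to $Y$ by Serre vanishing.
  Pulling back these extensions and multiplying by the equation of $mF$, we obtain
  \[
    \vol_{X|V}(L) \ge \bigl(H^d \cdot \mu(V)\bigr) \ge 1,
  \]
  where the last inequality is Theorem \ref{thm:normal}$(\ref{thm:normaldegrees})$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:nef}]
  Set $M \coloneqq (n+2)\,\mu^*H$.
  This $\QQ$-divisor is nef and big, has simple normal crossing support not containing $x$, and satisfies $\mu_*\lceil M \rceil = (n+2)H$.
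  The inequalities follow from Theorem \ref{thm:normal}$(\ref{thm:normaldegrees})$ and the projection formula.
  If $25$ divides $n+2$, then $M$ is integral by Theorem \ref{thm:normal}$(\ref{thm:normalcartier})$.
\end{proof}
\begin{remark}\label{rem:ample}
  For rational $0 < \varepsilon \ll 1$, the $\QQ$-divisor
  \[
    M_\varepsilon \coloneqq (1-\varepsilon)M+\varepsilon(n+2)(\mu^*H-E)
  \]
  is ample and has the same round-up as $M$.
  Both summands are nef, hence $(M_\varepsilon^d \cdot V) \ge (1-\varepsilon)^d(n+2)^d$ for every subvariety $V$ of dimension $d$ through $x$.
  The local numerical criterion for tangent vectors therefore fails for ample $\QQ$-divisors with every constant less than $n+2$.
\end{remark}

\begin{thebibliography}{ELMNP09}
\bibitem[AS95]{AS95}
U. Angehrn and Y. T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

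\bibitem[Dem93]{Dem93}
J.-P. Demailly, \emph{A numerical criterion for very ample line bundles}, J. Differential Geom. \textbf{37} (1993), 323--374.

\bibitem[Ein97]{Ein97}
L. Ein, \emph{Multiplier ideals, vanishing theorem and applications}, arXiv:alg-geom/9709015.

\bibitem[Eis95]{Eis95}
D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[EL93]{EL93}
L. Ein and R. Lazarsfeld, \emph{Global generation of pluricanonical and adjoint linear series on smooth projective threefolds}, J. Amer. Math. Soc. \textbf{6} (1993), 875--903.

\bibitem[ELMNP09]{ELMNP09}
L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009), 607--651.

\bibitem[Fuj87]{Fuj87}
T. Fujita, \emph{On polarized manifolds whose adjoint bundles are not semipositive}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. 10, North-Holland, 1987.

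\bibitem[Fuj94]{Fuj94}
T. Fujita, \emph{Towards a separation theorem of points by adjoint linear systems on polarized threefolds}, arXiv:alg-geom/9411001.

\bibitem[Han26]{Han26}
J. Han, \emph{A linear bound for Fujita's freeness conjecture}, arXiv:2609.01574.

\bibitem[Hel97]{Hel97}
S. Helmke, \emph{On Fujita's conjecture}, Duke Math. J. \textbf{88} (1997), 201--216.

\bibitem[Kaw97]{Kaw97}
Y. Kawamata, \emph{On Fujita's freeness conjecture for $3$-folds and $4$-folds}, Math. Ann. \textbf{308} (1997), 491--505.

\bibitem[Kle84]{Kle84}
F. Klein, \emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom f\"unften Grade}, Teubner, 1884.

\bibitem[Laz04]{Laz04a}
R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3) 48, Springer, 2004.

\bibitem[Ma\c{s}97]{Mas97}
V. Ma\c{s}ek, \emph{Very ampleness of adjoint linear systems on smooth surfaces with boundary}, arXiv:alg-geom/9709020.

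\bibitem[Mur21]{Mur21}
T. Murayama, \emph{The gamma construction and asymptotic invariants of line bundles over arbitrary fields}, Nagoya Math. J. \textbf{242} (2021), 165--207.

\bibitem[Mur24]{Mur24}
T. Murayama, \emph{Moving Seshadri constants and effective Fujita-type conjectures}, arXiv:2408.06530.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Fujita's freeness conjecture}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Rei88]{Rei88}
I. Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem[Sil09]{Sil09}
J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. 106, Springer, 2009.

\bibitem[Siu96]{Siu96}
Y. T. Siu, \emph{Effective very ampleness}, Invent. Math. \textbf{124} (1996), 563--571.
\end{thebibliography}

\end{document}
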